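\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Metric rectifiability via mollified characteristics]{Metric rectifiability of $\He$-regular surfaces via mollified characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
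Di Donato, F\"assler, and Orponen proved that compactly supported intrinsic $C^{1,\alpha}$-graphs in $\He^n$ have big pieces of bilipschitz images of a vertical subgroup. They deduced that $\He$-regular surfaces with H\"older continuous horizontal normal are rectifiable by such images.

This note gives a short proof of both results, and of their theorem on graphs in $\He^1$ with extra vertical H\"older regularity. One construction serves in all cases. The bilipschitz map is obtained by solving the equation for the characteristic curves of the graph, mollified at a scale equal to the dyadic distance to the final time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the bilipschitz parametrisation of hypersurfaces in the Heisenberg group $\He^n$, $n\geq1$. We write its points as $(x,y,z,t)\in\R\times\R\times\R^{2n-2}\times\R$, with the product
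\[
(x,y,z,t)\cdot(x',y',z',t')=\big(x+x',\,y+y',\,z+z',\,t+t'+\tfrac12(xy'-yx')+\tfrac12\omega(z,z')\big).
\]
Here $\omega$ is the standard symplectic form on $\R^{2n-2}$. Distances and Hausdorff measures refer to the Kor\'anyi metric $d(p,q):=\|p^{-1}\cdot q\|$, where $\|(x,y,z,t)\|^4:=|(x,y,z)|^4+16t^2$.

The model hypersurface is the vertical subgroup $\W:=\{x=0\}$. It is the direct product $\R\times N$, where $N:=\{x=y=0\}$. For $n\geq2$ we have $N=\He^{n-1}$. For $n=1$ the variable $z$ is absent, $N$ is the $t$-axis, and $\W$ is the \emph{parabolic plane}. Points of $\W$ are written $w=(y,h)$ with $h=(z,t)\in N$, and the sets $\{y=\mathrm{const}\}$ are called \emph{slices}. The \emph{intrinsic graph} of a function $\varphi\colon U\to\R$, $U\subset\W$, is the image of the \emph{graph map}
\[
\Phi(w):=w\cdot(\varphi(w),0,0,0).
\]

In Euclidean space, the graph map of a Lipschitz function is bilipschitz. In $\He^n$ this fails even for non-zero constant functions, so parametrisations have to be found by other means. The study of rectifiability by images of subsets of $\W$ goes back to Pauls \cite{P}. Cole and Pauls \cite{CP} treated Euclidean $C^1$ surfaces in $\He^1$ by straightening their characteristic curves. Bigolin and Vittone \cite{BV} showed that the resulting maps are bilipschitz, and that such parametrisations by open sets need not exist for $\He$-regular surfaces. Antonelli and Le Donne \cite{ALD}, building on Le Donne and Young \cite{LDY}, treated $C^\infty$ hypersurfaces for $n\geq2$. Di Donato, F\"assler, and Orponen \cite{DFO} obtained the results stated next. The classes of surfaces involved are recalled in Definition \ref{d:surface}.

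\begin{definition}\label{d:BP}
A closed Ahlfors $(2n+1)$-regular set $S\subset\He^n$ has \emph{big pieces of bilipschitz images of $\W$} if there are $M,\theta>0$ with the following property. Whenever $p\in S$ and $0<r\leq\operatorname{diam}S$, some $M$-bilipschitz image $P$ of a compact subset of $\W\cap B(0,r)$ satisfies $\calH^{2n+1}(P\cap S\cap B(p,r))\geq\theta r^{2n+1}$.

A set is \emph{bilipschitz rectifiable} if countably many bilipschitz images of compact subsets of $\W$ cover it up to an $\calH^{2n+1}$ null set.
\end{definition}

\begin{thm}[{\cite[Theorem 1.6]{DFO}}]\label{t:graphs}
Let $n\geq1$ and $\alpha>0$. The intrinsic graph of a compactly supported intrinsic $C^{1,\alpha}$-function $\varphi\colon\W\to\R$ has big pieces of bilipschitz images of $\W$, and is bilipschitz rectifiable.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7 and Section 3]{DFO}}]\label{t:surfaces}
Every $C^{1,\alpha}_{\He}$-surface in $\He^n$ is bilipschitz rectifiable.
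\end{thm}

\begin{thm}[{\cite[Theorem 1.11]{DFO}}]\label{t:vertical}
Let $n=1$. The conclusions of Theorem \ref{t:graphs} hold for every compactly supported intrinsic Lipschitz function $\varphi\colon\W\to\R$ such that, for some $H>0$ and $0<\alpha\leq1$,
\begin{equation}\label{vertical}
|\varphi(y,t)-\varphi(y,t')|\leq H|t-t'|^{(1+\alpha)/2},\qquad y,t,t'\in\R.
\end{equation}
\end{thm}

Our purpose is to give a simpler proof of these theorems. The proof in \cite{DFO} rests on an abstract criterion for metric spaces, proved with Christ cubes. The criterion is then verified twice: with tangent planes for $n\geq2$, and with Lipschitz flags for $n=1$. A Whitney extension argument is added to obtain Theorem \ref{t:surfaces}. None of these steps is needed below. In particular, the abstract criterion is neither used nor reproved.

\subsection{Bilipschitz maps from mollified characteristics}
Given $w=(y,h)$ and $w'=(y',h')$, we always write $(\zeta,\tau):=h^{-1}\cdot h'$. The group law gives
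\begin{equation}\label{split}
\Phi(w)^{-1}\cdot\Phi(w')=\big(0,y'-y,\zeta,\tau-\varphi(w)(y'-y)\big)\cdot\big(\varphi(w')-\varphi(w),0,0,0\big).
\end{equation}
The norm of the first factor is comparable to
\[
d_\varphi(w,w'):=|y'-y|+|\zeta|+|\tau-\varphi(w)(y'-y)|^{1/2}.
\]

\begin{definition}\label{d:adm}
Let $U\subset\W$ be open, $0<\alpha\leq1$, and $L\geq1$. A bounded function $\varphi\colon U\to\R$ is \emph{admissible} if
\begin{equation}\tag{A1}\label{A1}
|\varphi(w')-\varphi(w)|\leq L\,d_\varphi(w,w'),\qquad w,w'\in U,
\end{equation}
and there is $b\colon U\to\R^{2n-2}$ with $|b|\leq L$ such that, for $w,w'\in U$ in the same slice,
\begin{equation}\tag{A2}\label{A2}
|b(w')-b(w)|\leq L\,d(h,h')^\alpha,\qquad
|\varphi(w')-\varphi(w)-\langle b(w),\zeta\rangle|\leq L\,d(h,h')^{1+\alpha}.
\end{equation}
\end{definition}

By \eqref{split}, condition \eqref{A1} is the usual cone condition defining \emph{intrinsic Lipschitz functions} \cite{FSS}, up to the value of $L$. It implies that $\varphi$ is continuous. Condition \eqref{A2} says that $\varphi$ is $C^{1,\alpha}$ along slices, and for $n=1$ it is \eqref{vertical}. Everything will follow from the next result.

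\begin{thm}\label{t:main}
Let $\varphi$ be admissible on $U$, and let $w_0=(y_0,h_0)\in U$. There is $r_0>0$, with $r_0=1$ if $U=\W$, such that for every $0<r\leq r_0$ there exist a compact set $K\subset[y_0,y_0+r]$ with $|K|\geq r/2$ and a $C$-bilipschitz embedding
\[
F\colon K\times\bar B_N(h_0,r)\to\Phi(U)\cap B(\Phi(w_0),Cr).
\]
The constant $C$ depends only on $n$, $\alpha$, and $L$.
\end{thm}

Here is the idea. The graph map is bilipschitz on each slice, so the problem is to carry one slice to the others without distorting it. Think of $y$ as time. The characteristic curves of the graph are the trajectories of the contact vector field on $N$ with potential $\varphi(y,\cdot)$. This field is not Lipschitz, but after mollification at scale $\rho$ its flow distorts distances at a rate at most $C\rho^{\alpha-1}$.

To reach the slice at time $y$, we mollify at time $s$ at the scale $\rho(s,y)$, the \emph{dyadic distance} between $s$ and $y$. Since $\rho(s,y)\geq|s-y|$, the total distortion is finite. The trajectories aimed at $y$ and at $y'$ coincide until the time enters the smallest dyadic interval containing $y$ and $y'$. After that, they have too little time to drift apart by more than $C\rho(y,y')^{1+\alpha/2}$. On a fat Cantor set, this is at most a multiple of $|y-y'|$.

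Several ingredients are borrowed. Parametrising along characteristics is the method of \cite{CP,BV}; see also \cite{O} for its relation to bilipschitz graphs. Controlling a contact flow by the second horizontal derivatives of its potential comes from Kor\'anyi and Reimann \cite{KR}. Absorbing errors of size $\rho^{1+\epsilon}$ in the gaps of a fat Cantor set comes from \cite{LDY,DFO}, although here the Cantor set is only needed in the variable $y$. What appears to be new is the choice of the mollification scale, which lets these ideas work together.

Theorem \ref{t:main} is proved in Section \ref{s:main}, where we also deduce Theorem \ref{t:vertical}. In Section \ref{s:holder} we check that intrinsic $C^{1,\alpha}$-functions are admissible, which gives Theorems \ref{t:graphs} and \ref{t:surfaces}.

\subsection{Notations}
We use $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Balls $B$ are open, balls $\bar B$ are closed, and $|K|$ is Lebesgue measure. The left-invariant horizontal vector fields corresponding to $x,y,z_i$ are $X,Y,Z_i$. We write $\nabla_{\He}:=(X,Y,Z_1,\dots,Z_{2n-2})$ on $\He^n$ and $\nabla:=(Z_1,\dots,Z_{2n-2})$ on $N$. When $n=1$, all terms involving $z$, $\zeta$, $b$, or $\nabla$ are zero.

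\section{Proof of the main theorem for admissible functions}\label{s:main}

In this section $\varphi$ is admissible on $U$. Implicit constants depend only on $n$, $\alpha$, and $L$, unless stated otherwise.

\subsection{Preliminaries}
By \eqref{split}, any function $\varphi$ satisfies
\begin{equation}\label{metric0}
d(\Phi(w),\Phi(w'))\sim|\varphi(w')-\varphi(w)|+d_\varphi(w,w').
\end{equation}
Hence \eqref{A1} gives
\begin{equation}\label{metric}
d(\Phi(w),\Phi(w'))\sim d_\varphi(w,w'),\qquad\text{and so}\qquad d(\Phi(y,h),\Phi(y,h'))\sim d(h,h').
\end{equation}

Two points $h,h'\in\He^m$, $m\geq1$, can be joined by a \emph{connecting curve} of length $\lesssim d(h,h')$, made of integral curves of the basic horizontal fields. Indeed, follow the fields one at a time to reach the correct horizontal coordinates, and then adjust $t$ by a commutator. Let $u$ have a continuous horizontal gradient $\nabla u$, and let $\zeta$ be the horizontal part of $h^{-1}\cdot h'$. Integration along the connecting curve gives
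\begin{equation}\label{taylor}
|u(h')-u(h)-\langle\nabla u(h),\zeta\rangle|\lesssim d(h,h')\,\sup_g|\nabla u(g)-\nabla u(h)|,
\end{equation}
where $g$ runs over the curve, so that $d(g,h)\lesssim d(h,h')$. If $N$ is the $t$-axis, a connecting curve will mean a segment.

If $U=\W$, set $U':=\W$ and $r_0:=1$. Otherwise, choose a bounded neighbourhood $U'$ of $w_0$ and $r_0\in(0,1]$ so small that the following holds: the connecting curve between any two points of a slice of $U'$ lies in $U$, together with its closed $r_0$-neighbourhood in that slice. We work in $U'$.

Fix a smooth even function $\eta\geq0$ on $N$ with integral $1$, supported in the unit ball. Let $\eta_\rho(z,t):=\rho^{-2n}\eta(z/\rho,t/\rho^2)$, and mollify $\varphi$ along slices:
\[
\varphi_\rho(y,h):=\int_N\varphi(y,g)\,\eta_\rho(g^{-1}\cdot h)\,dg,\qquad0<\rho\leq r_0.
\]

\begin{lemma}\label{l:moll}
There is $C_0=C_0(n,\alpha,L)$ such that on $U'$,
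\begin{equation}\label{moll1}
|\varphi_\rho-\varphi|\leq C_0\rho^{1+\alpha}\qquad\text{and}\qquad|\nabla\varphi_\rho-b|\leq C_0\rho^\alpha.
\end{equation}
Moreover, for $w=(y,h)$ and $w'=(y,h')$ in $U'$,
\begin{equation}\label{moll2}
\begin{aligned}
|\nabla\varphi_\rho(w')-\nabla\varphi_\rho(w)|&\lesssim\rho^{\alpha-1}d(h,h'),\\
|\varphi_\rho(w')-\varphi_\rho(w)-\langle\nabla\varphi_\rho(w),\zeta\rangle|&\lesssim\rho^{\alpha-1}d(h,h')^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Fix $(y,h)$ with $h=(z,t)$, and let $\ell(z',t'):=\varphi(y,h)+\langle b(y,h),z'-z\rangle$. Since $\eta$ is even, mollification leaves $\ell$ unchanged. By \eqref{A2}, $|\varphi(y,\cdot)-\ell|\leq L\rho^{1+\alpha}$ on $B_N(h,\rho)$. Therefore, if $P$ is a left-invariant differential operator on $N$, homogeneous of degree $j$, then
\[
|P\varphi_\rho(y,h)-P\ell(h)|=\Big|\int_N[\varphi(y,g)-\ell(g)]\,(P\eta_\rho)(g^{-1}\cdot h)\,dg\Big|\lesssim_P\rho^{1+\alpha-j}.
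\]
Taking $P=\mathrm{Id}$ and $P=Z_i$ gives \eqref{moll1}. Taking $P=Z_iZ_k$ and $P=\partial_t$, which annihilate $\ell$, gives $|Z_iZ_k\varphi_\rho|+|\partial_t\varphi_\rho|\lesssim\rho^{\alpha-1}$.

For $n\geq2$, the first line of \eqref{moll2} follows by integrating along a connecting curve. The same bound holds for intermediate points of the curve, so \eqref{taylor} gives the second line. For $n=1$, the first line is empty, and the second is the bound on $\partial_t\varphi_\rho$, since $d(t,t')^2=4|t-t'|$.
\end{proof}

\subsection{Approximate characteristics}
Let $J$ be the orthogonal map of $\R^{2n-2}$ with $\omega(\zeta,Jv)=-\langle\zeta,v\rangle$. Given a Euclidean Lipschitz curve $\gamma=(z,t)$ in $N$, define its \emph{controls} $(v,u)$ almost everywhere by
\begin{equation}\label{controls}
\dot z=Jv,\qquad\dot t=u+\tfrac12\omega(z,\dot z).
\end{equation}
Let $\gamma'=(z',t')$ be a second curve, with controls $(v',u')$, and set $(\zeta,\tau):=\gamma^{-1}\cdot\gamma'$. Thus $\zeta=z'-z$ and $\tau=t'-t-\frac12\omega(z,z')$. Differentiation gives $\dot\tau=u'-u+\frac12\omega(\zeta,\dot z+\dot z')$, that is,
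\begin{equation}\label{key}
\dot\zeta=J(v'-v),\qquad\dot\tau=\big[u'-u-\langle v,\zeta\rangle\big]-\tfrac12\langle v'-v,\zeta\rangle.
\end{equation}
All three estimates needed for Theorem \ref{t:main} come from this identity.

\begin{definition}
Let $0\leq\rho\leq1$. A curve $\gamma$ with $(s,\gamma(s))\in U$ is a \emph{$\rho$-characteristic} if, for almost every $s$,
\[
|u(s)-\varphi(s,\gamma(s))|\leq C_0\rho^{1+\alpha}\qquad\text{and}\qquad|v(s)-b(s,\gamma(s))|\leq C_0\rho^\alpha.
\]
\end{definition}

The first lemma says that such curves lift to almost Lipschitz curves on the graph. Its case $\rho=0$ is well known; see for instance \cite{BCSC,ALD}. The proof does not use \eqref{A2}.

\begin{lemma}\label{l:lip}
If $\gamma$ is a $\rho$-characteristic on $[s,s']$, then
\[
d\big(\Phi(s,\gamma(s)),\Phi(s',\gamma(s'))\big)\lesssim|s'-s|+\rho^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Write $\lambda:=s'-s$, $w(\sigma):=(\sigma,\gamma(\sigma))$, and $D:=\max_{\sigma\in[s,s']}d_\varphi(w(s),w(\sigma))$. Apply \eqref{key} to the constant curve $\gamma(s)$ and the curve $\gamma$. This gives $\dot\zeta=Jv$ and $\dot\tau=u-\frac12\langle v,\zeta\rangle$. Since $|v|\lesssim1$, we have $|\zeta|\lesssim\lambda$, and then \eqref{A1} yields
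\[
|\dot\tau-\varphi(w(s))|\lesssim\rho^{1+\alpha}+D+\lambda.
\]
Integrating, we find $D\lesssim\lambda+\sqrt{\lambda(\rho^{1+\alpha}+D+\lambda)}$. Hence $D\lesssim\lambda+\rho^{1+\alpha}$, and the claim follows from \eqref{metric}.
\end{proof}

The second lemma is a substitute for the uniqueness of characteristics.

\begin{lemma}\label{l:unique}
Let $\gamma,\gamma'$ be $\rho$-characteristics on $[c,s]$, where $s-c\leq\rho$ and $\gamma(c)=\gamma'(c)$. Then $d(\gamma(s),\gamma'(s))\lesssim\rho^{1+\alpha/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:lip}, the lifts of both curves stay within distance $\lesssim\rho$ of their common starting point. So $d(\gamma,\gamma')\lesssim\rho$ on $[c,s]$, by \eqref{metric}. Now \eqref{A2} and the definition of a $\rho$-characteristic give
\[
|v'-v|\lesssim\rho^\alpha\qquad\text{and}\qquad|u'-u-\langle v,\zeta\rangle|\lesssim\rho^{1+\alpha}.
\]
By \eqref{key}, $|\dot\zeta|\lesssim\rho^\alpha$ and $|\dot\tau|\lesssim\rho^{1+\alpha}$. Thus $|\zeta(s)|\lesssim\rho^{1+\alpha}$ and $|\tau(s)|\lesssim\rho^{2+\alpha}$.
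\end{proof}

\subsection{The bilipschitz map}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $I:=[y_0,y_0+r)$. Its \emph{dyadic intervals} are the half-open intervals obtained by repeated bisection. For distinct $s,y\in I$, let $\rho(s,y)$ be the length of the smallest dyadic interval containing both points. Then $|s-y|\leq\rho(s,y)\leq r$.

For $y\in I$ and $h\in\bar B_N(h_0,r)$, let $\gamma_{y,h}\colon[y_0,y]\to N$ solve \eqref{controls} with
\begin{equation}\label{ODE}
v(s)=\nabla\varphi_{\rho(s,y)}(s,\gamma(s)),\qquad u(s)=\varphi_{\rho(s,y)}(s,\gamma(s)),\qquad\gamma(y_0)=h.
\end{equation}
Define
\[
F(y,h):=\Phi\big(y,\gamma_{y,h}(y)\big).
\]

Let us check that this makes sense. On compact subintervals of $[y_0,y)$, the scale $\rho(\cdot,y)$ is a positive step function. On each step, the equation is continuous in $s$ and smooth in $\gamma$, so it has unique local solutions. By \eqref{moll1}, $|\dot z|\lesssim1$ and $|\dot t|\lesssim\|\varphi\|_\infty+|z|$. If $U=\W$, these bounds exclude blow-up. If $U\neq\W$, they show that $(s,\gamma(s))$ stays in $U'$, once $r_0$ is small enough. In both cases the solution is Euclidean Lipschitz, and extends to $s=y$.

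By \eqref{moll1}, $\gamma_{y,h}$ is a $\rho$-characteristic on any interval where $\rho(\cdot,y)\leq\rho$. In particular it is an $r$-characteristic, so Lemma \ref{l:lip} and \eqref{metric} give $d(F(y,h),\Phi(w_0))\lesssim r$.

\medskip
\emph{Step 1: points in the same slice.} We claim that
\begin{equation}\label{step1}
d(F(y,h),F(y,h'))\sim d(h,h').
\end{equation}
Let $(\zeta,\tau):=\gamma_{y,h}^{-1}\cdot\gamma_{y,h'}$ and $E:=|\zeta|^4+16\tau^2=d(\gamma_{y,h},\gamma_{y,h'})^4$. Both curves solve the same equation, so \eqref{key} and \eqref{moll2} give
\[
|\dot\zeta|\lesssim\rho(s,y)^{\alpha-1}E^{1/4}\qquad\text{and}\qquad|\dot\tau|\lesssim\rho(s,y)^{\alpha-1}E^{1/2}.
\]
Hence $|\dot E|\lesssim\rho(s,y)^{\alpha-1}E\leq(y-s)^{\alpha-1}E$. Since $\int_{y_0}^y(y-s)^{\alpha-1}\,ds\leq1/\alpha$, Gr\"onwall's inequality, used in both time directions, shows that $E(y)\sim E(y_0)$. With \eqref{metric}, this proves \eqref{step1}.

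\medskip
\emph{Step 2: points in different slices.} We claim that for $y<y'$ in $I$,
\begin{equation}\label{step2}
d(F(y,h),F(y',h))\lesssim|y-y'|+\rho(y,y')^{1+\alpha/2}.
\end{equation}
Let $[c,c+\rho)$ be the smallest dyadic interval containing $y$ and $y'$. Write $\gamma:=\gamma_{y,h}$ and $\gamma':=\gamma_{y',h}$. If $s<c$, a dyadic interval containing $s$ and one of $y,y'$ contains all of $[c,c+\rho)$. Therefore $\rho(s,y)=\rho(s,y')$ for $s<c$, and $\gamma(c)=\gamma'(c)$. From time $c$ on, both curves are $\rho$-characteristics. Lemma \ref{l:unique} with \eqref{metric}, and Lemma \ref{l:lip}, now give
\[
d\big(F(y,h),\Phi(y,\gamma'(y))\big)\lesssim\rho^{1+\alpha/2}\quad\text{and}\quad d\big(\Phi(y,\gamma'(y)),F(y',h)\big)\lesssim|y-y'|+\rho^{1+\alpha}.
\]
Adding these proves \eqref{step2}.

\medskip
\emph{Step 3: the set $K$.} For all $k\geq0$ and $0\leq j\leq2^k$, remove from $[y_0,y_0+r]$ the open interval with centre $y_0+jr2^{-k}$ and radius $\kappa r2^{-k(1+\alpha/2)}$. The total length removed is at most $4\kappa r\sum_k2^{-k\alpha/2}$, which is at most $r/2$ for a suitable $\kappa=\kappa(\alpha)>0$. Let $K\subset I$ be the compact set that remains.

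If $y,y'\in K$ and $\rho(y,y')=r2^{-k}$, then $y$ and $y'$ lie on opposite sides of a centre of generation $k+1$. Since $r\leq1$, it follows that
\[
|y-y'|\gtrsim r2^{-k(1+\alpha/2)}\geq\rho(y,y')^{1+\alpha/2}.
\]
So \eqref{step2} becomes $d(F(y,h),F(y',h))\lesssim|y-y'|$ for $y,y'\in K$.

Finally, let $y,y'\in K$ and $\Delta:=d(F(y,h),F(y',h'))$. The last estimate, \eqref{step1}, and the triangle inequality give
\[
\Delta\lesssim|y-y'|+d(h,h')\qquad\text{and}\qquad d(h,h')\lesssim\Delta+|y-y'|.
\]
Also $|y-y'|\leq\Delta$, because the $y$-coordinate of $F(y,h)$ is $y$. Thus $\Delta\sim|y-y'|+d(h,h')\sim d((y,h),(y',h'))$, as required.
\end{proof}

\begin{remark}
If $U=\W$, the proof puts no restriction on $h\in N$. Moreover, the bilipschitz map $h\mapsto\gamma_{y,h}(y)$ is onto $N$: its image is closed, and it is open by invariance of domain. So $F$ is a bilipschitz map of $K\times N$ onto the whole set $\Phi(\W)\cap\{y\in K\}$.
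\end{remark}

\subsection{Big pieces and rectifiability}
It remains to restate Theorem \ref{t:main} in the language of Definition \ref{d:BP}.

\begin{cor}\label{c:BP}
If $\varphi$ is admissible on $U$, then $\Phi(U)$ is bilipschitz rectifiable. If in addition $U=\W$ and $\varphi$ has compact support, then $\Phi(\W)$ has big pieces of bilipschitz images of $\W$.
\end{cor}

\begin{proof}
On $\W$, the measure $\calH^{2n+1}$ is a Haar measure, hence a multiple of Lebesgue measure. So the image of the map $F$ in Theorem \ref{t:main} has measure $\gtrsim r^{2n+1}$. Next, by Fubini's theorem, the set $\{w'\in\W:d_\varphi(w,w')<r\}$ has Lebesgue measure $c_nr^{2n+1}$. By \eqref{metric}, the push-forward of Lebesgue measure under $\Phi$ is therefore locally $(2n+1)$-regular. Consequently $\Phi$ maps compact sets to sets of finite $\calH^{2n+1}$ measure. If $U=\W$, the same computation shows that the closed set $\Phi(\W)$ is Ahlfors $(2n+1)$-regular.

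For the first claim, we may exhaust $U$ by relatively compact open sets, and so assume that $S:=\Phi(U)$ has finite measure. Among the countable unions of bilipschitz images of compact subsets of $\W$ contained in $S$, choose one, $E$, of maximal measure. Every piece given by Theorem \ref{t:main} lies in $E$ up to a null set. Hence
\[
\liminf_{r\to0}r^{-(2n+1)}\calH^{2n+1}(E\cap B(p,r))>0,\qquad p\in S.
\]
But a Borel set of finite $\calH^{2n+1}$ measure has density zero at $\calH^{2n+1}$ almost every point of its complement \cite[2.10.19(4)]{F}. So $\calH^{2n+1}(S\setminus E)=0$.

For the second claim, let $p=\Phi(w_0)\in S:=\Phi(\W)$, and fix $R\geq1$ with $S\setminus B(0,R)=\W\setminus B(0,R)$. If $r\leq10R$, apply Theorem \ref{t:main} at the scale $r/(10CR)$, assuming as we may that $C\geq1$. Left translation by $w_0^{-1}$ moves the domain of $F$ into $B(0,r)$, and the image is a subset of $S\cap B(p,r)$ of measure $\gtrsim_Rr^{2n+1}$. If $r>10R$, choose $w\in\{p,0\}\cap\W$ with $d(p,w)\leq R$. Then
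\[
P:=[\W\cap\bar B(w,r/2)]\setminus B(0,R)\subset S\cap B(p,r)
\]
has measure $\gtrsim r^{2n+1}$, and it is isometric to the compact set $w^{-1}\cdot P\subset\W\cap B(0,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vertical}]
The two hypotheses are \eqref{A1} and \eqref{A2}, so Corollary \ref{c:BP} applies.
\end{proof}

\section{Graphs and surfaces with H\"older horizontal normals}\label{s:holder}

\subsection{Definitions and local admissibility}
We use the definitions of \cite[Section 3.1]{DFO}. They are local, so we may assume that $0<\alpha\leq1$. As usual, $C^1_{\He}$ denotes the continuous functions with continuous horizontal gradient.

\begin{definition}\label{d:surface}
A set $S\subset\He^n$ is a \emph{$C^{1,\alpha}_{\He}$-surface} if every $p_0\in S$ is the centre of a ball $B$ carrying a function $f\in C^1_{\He}(B)$ such that
\[
S\cap B=\{f=0\},\qquad\nabla_{\He}f(p_0)\neq0,\qquad\nabla_{\He}f\text{ is $\alpha$-H\"older on }(S\cap B,d).
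\]
A continuous function $\varphi\colon\W\to\R$ is an \emph{intrinsic $C^{1,\alpha}$-function} if $\Phi(\W)$ is a $C^{1,\alpha}_{\He}$-surface whose horizontal normal $\pm\nabla_{\He}f/|\nabla_{\He}f|$ has nowhere vanishing $X$-component.
\end{definition}

Note that $\nabla_{\He}f$ is only required to be H\"older on $S$. The next proposition shows that this is enough for admissibility.

\begin{proposition}\label{p:local}
Let $\varphi$ be continuous on an open set $U\subset\W$, and let $w_0\in U$. Suppose that $f$ is a $C^1_{\He}$ function near $\Phi(U)$ which vanishes on $\Phi(U)$, that $Xf(\Phi(w_0))\neq0$, and that $\nabla_{\He}f$ is $\alpha$-H\"older on $\Phi(U)$. Then $\varphi$ is admissible on a neighbourhood of $w_0$, with exponent $\beta:=\alpha/(2+\alpha)$.
\end{proposition}

For $n=1$, the main point is a vertical H\"older estimate. Estimates of this kind appear in \cite[Proposition 4.2]{CFO} and, when $\nabla_{\He}f$ is H\"older on an open set, in \cite{MM}. We derive a sufficient one from the classical argument of Landau and Glaeser for bounding the derivative of a non-negative function.

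\begin{proof}
All points below lie in a small neighbourhood of $w_0$, which we shrink when necessary. Implicit constants may depend on $f$. Set
\[
a:=-\frac{Yf}{Xf}\circ\Phi\qquad\text{and}\qquad b:=-\frac{(Z_1f,\dots,Z_{2n-2}f)}{Xf}\circ\Phi.
\]
These functions are bounded. Writing $p=\Phi(w)$ and $q=\Phi(w')$, they satisfy
\begin{equation}\label{ab}
|a(w')-a(w)|+|b(w')-b(w)|\lesssim d(p,q)^\alpha.
\end{equation}
Apply \eqref{taylor} to $f$ in $\He^n$, use $f(p)=f(q)=0$, and divide by $Xf(p)$. Since $\nabla_{\He}f$ is locally uniformly continuous, we obtain
\begin{equation}\label{diff}
\varphi(w')-\varphi(w)=a(w)(y'-y)+\langle b(w),\zeta\rangle+o(d(p,q)),
\end{equation}
uniformly as $d(p,q)\to0$. By \eqref{metric0}, on a small enough neighbourhood the error term is at most $\frac12(|\varphi(w')-\varphi(w)|+d_\varphi(w,w'))$. This proves \eqref{A1}, so \eqref{metric} is available. It remains to prove \eqref{A2}.

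\medskip
\emph{The case $n\geq2$.} By \eqref{diff} and \eqref{metric}, the function $\varphi(y,\cdot)$ on $N=\He^{n-1}$ has horizontal gradient $b(y,\cdot)$. This gradient is $\alpha$-H\"older, by \eqref{ab} and \eqref{metric}. Now \eqref{taylor} gives \eqref{A2} with exponent $\alpha$, and hence locally with exponent $\beta$.

\medskip
\emph{The case $n=1$.} Let $(y,t_1)$ and $(y,t_2)$ be close to $w_0$, with $t_1<t_2$. Define $\sigma\in(0,1]$ by $\sigma^{2+\alpha}=t_2-t_1$. By Peano's theorem, there are solutions $\gamma_1,\gamma_2$ of
\[
\dot\gamma(s)=\varphi(s,\gamma(s)),\qquad|s-y|\leq\sigma,
\]
with $\gamma_i(y)=t_i$. They stay near $w_0$, since $\varphi$ is bounded there and $\sigma$ is small. The minimum and maximum of two solutions are again solutions, so we may assume that $g:=\gamma_2-\gamma_1\geq0$.

The curves $\gamma_i$ are $0$-characteristics. By Lemma \ref{l:lip}, which only uses \eqref{A1}, their lifts $s\mapsto\Phi(s,\gamma_i(s))$ are Lipschitz. Thus \eqref{diff} shows that $\ddot\gamma_i(s)=a(s,\gamma_i(s))$. The two lifts are at distance $\lesssim\sqrt{t_2-t_1}\leq\sigma$ at time $y$, hence at distance $\lesssim\sigma$ whenever $|s-y|\leq\sigma$. By \eqref{ab}, $|\ddot g|\lesssim\sigma^\alpha$, and Taylor's formula gives
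\[
0\leq g(y\pm\sigma)\leq\sigma^{2+\alpha}\pm\sigma\dot g(y)+C\sigma^{2+\alpha}.
\]
Therefore
\[
|\varphi(y,t_2)-\varphi(y,t_1)|=|\dot g(y)|\lesssim\sigma^{1+\alpha}=(t_2-t_1)^{(1+\beta)/2},
\]
which is \eqref{A2} with exponent $\beta$.
\end{proof}

\subsection{Proofs for graphs and surfaces}

\begin{proof}[Proof of Theorem \ref{t:graphs}]
By Corollary \ref{c:BP}, it suffices to show that $\varphi$ is admissible on $\W$. By Proposition \ref{p:local}, it is admissible near every point, with the same exponent $\beta$. The local functions $b$ agree on overlaps, since each of them is the horizontal gradient of $\varphi$ along slices. So $b$ is globally defined, bounded, and zero outside $\spt\varphi$.

Conditions \eqref{A1} and \eqref{A2} are trivial if neither $w$ nor $w'$ lies in $\spt\varphi$. Suppose that one of them does. By compactness, there are $\epsilon>0$ and $L\geq1$ such that both conditions hold whenever the Euclidean distance $|w-w'|$ is less than $\epsilon$. If $|w-w'|\geq\epsilon$, then $d_\varphi(w,w')$ is bounded below by a positive constant, because $\varphi$ and its support are bounded. For such pairs in the same slice, $d(h,h')\sim d_\varphi(w,w')$ is bounded below too. Since $\varphi$ and $b$ are bounded and $|\zeta|\leq d(h,h')$, both conditions then hold with a larger $L$.
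\end{proof}

\begin{proof}[Proof of Theorem \ref{t:surfaces}]
Let $p_0\in S$, and let $f$ be as in Definition \ref{d:surface}. Unitary rotations of the horizontal coordinates are isometric automorphisms of $\He^n$, so we may assume that $Xf(p_0)\neq0$. By the implicit function theorem \cite[Theorem 6.5]{FSSC}, a neighbourhood of $p_0$ in $S$ then equals $\Phi(U)$, for an open set $U\subset\W$ and a continuous function $\varphi\colon U\to\R$. By Proposition \ref{p:local} and Corollary \ref{c:BP}, a smaller neighbourhood is bilipschitz rectifiable. Countably many such neighbourhoods cover $S$.
\end{proof}

\end{document}
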